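\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Domain walls of the loop soup spin model and $\CLE_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camia and Lis defined a planar spin model from the windings of a critical non-backtracking loop soup, and conjectured that its cluster boundaries converge to $\CLE_4$ on the square and hexagonal lattices. We disprove this conjecture on both lattices. On the hexagonal lattice it fails even for the outermost boundaries. In contrast, if every edge of either lattice is replaced by a large but fixed number of parallel edges, we prove that the domain walls have a conformally invariant scaling limit. Their components converge to the clusters of the Brownian loop soup, and the outermost boundaries converge to $\CLE_4$.
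\end{abstract}

\maketitle

\section{Introduction}
A critical planar spin system can be described by its correlation functions or by the curves that separate its spins. For the Ising model, both descriptions are expected to have scaling limits that do not depend on the lattice. This paper concerns a spin system for which the curves do depend on it.

The model was introduced by Camia and Lis \cite{CL}; a version for ordinary random walk loops appears in the work of Le Jan \cite{LJ}. One samples a Poissonian ensemble of non-backtracking loops and assigns to each face the parity of their total winding. The last conjecture of \cite{CL} states that, at criticality on the square and hexagonal lattices, the boundaries of the spin clusters converge to the conformal loop ensemble $\CLE_4$.

There are good reasons to expect $\CLE_4$. Sheffield and Werner \cite{SW} constructed it from the outer boundaries of the clusters of a Brownian loop soup. Van de Brug, Camia and Lis \cite{BCL1} and Lupu \cite{Lu2} showed that clusters of random walk loops have the same boundaries in the limit; see also \cite{ALS1,ALS2}. The spin correlations were shown in \cite{BCL2} to converge to the conformally covariant functions of \cite{CGK}. However, these results do not determine the domain walls. A domain wall is an edge traversed an \emph{odd} number of times, and erasing the other edges may break a cluster of loops apart. A similar difficulty arises for the spin interfaces of the Ashkin--Teller model, discussed in \cite{AHL}.

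In this paper, we show that the conjecture is false. We also show that parallel edges prevent the clusters from breaking apart, which gives conformal invariance of the domain walls on a family of periodic planar graphs. As far as we know, no scaling limit of these domain walls has been identified before.

The negative results rest on the fact that the spins can be obtained by tossing independent coins on certain random cells \cite{BCL2}. One of them uses the color switching argument of Aizenman, Duplantier and Aharony \cite{ADA}. For the positive result, we prove that losing a small fraction of the even edges does less harm to connectivity than losing the loops of length two, which are invisible in the limit. This is a differential inequality of the kind introduced by Aizenman and Grimmett \cite{AG}. The main obstacle is that the occupation field diverges as the mesh tends to zero, so that local modifications do not have bounded cost. We show that they do have bounded cost next to an edge of low occupation.

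\section{Discussion of the main results}\label{sec:discussion}
Let $\Lambda$ be the square or hexagonal lattice, with unit edges and degree $d\in\{4,3\}$. Let $D$ be a Jordan domain with smooth boundary, and let $G=(V,E)$ be the subgraph of $\delta\Lambda$ induced by the vertices in $D$. For $m\ge1$, the graph $G_m$ is obtained by replacing each edge with $m$ parallel copies.

We consider unrooted, unoriented loops on $G_m$ that never immediately return along the copy just used. The critical soup is the Poisson process in which a loop of length $n$ and multiplicity $k$ has intensity $x^n/k$, where
\[
x=\frac1{dm-1}.
\]
The spin $\sigma$ of a face is $-1$ raised to the total winding number of the loops around it. For $m=1$ we get $x=1/3$ and $x=1/2$, which is the setting of the conjecture in \cite[Section 8]{CL}.

A \emph{spin cluster} is a maximal set of faces of equal spin connected across edges. We regard it as an open set, and call the components of its boundary \emph{boundary loops}. The \emph{domain walls} are the edges between opposite spins.

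For a compact set $K$, the \emph{filling} $K^\bullet$ is the complement of the unbounded component of $\mathbb C\setminus K$, and $\partial K^\bullet$ is the \emph{outer boundary}. A member of a collection is \emph{outermost} if it lies in the filling of no other member. The distance between connected sets $K$ and $K'$ is the largest of the Hausdorff distances between the sets, their fillings and their outer boundaries. Two collections are \emph{$\eps$-close} if there is a partial one-to-one matching in which matched sets are within distance $\eps$ and unmatched sets have diameter at most $\eps$. Convergence of collections refers to this notion. When the limit consists of simple loops, it is weaker than the usual convergence, in which matched loops are close as curves.

For the models of the conjecture ($m=1$) we prove the following.
\begin{enumerate}
\item On neither lattice does the collection of all boundary loops converge, in the usual sense, to nested $\CLE_4$, or to nested $\CLE_\kappa$ for any $\kappa\le4$ (Theorem \ref{thm:nested}).
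\item On neither lattice do the outer boundaries of the outermost minus clusters converge to $\CLE_4$. On the hexagonal lattice these are the outermost domain walls (Theorem \ref{thm:outer}).
\end{enumerate}
Both statements also exclude convergence along subsequences. For $m$ larger than a constant $m_0$, which does not depend on $D$ or $\delta$, the picture is different on both lattices.
\begin{enumerate}
\item[(3)] The connected components of the domain walls converge to the closed clusters of the Brownian loop soup of intensity $1/2$ in $D$ (Theorem \ref{thm:main}).
\item[(4)] In particular, the outer boundaries of the outermost components converge to $\CLE_4$.
\end{enumerate}

Points (2) and (4) show that, on the hexagonal lattice, the large-scale geometry of the domain walls changes with $m$. One weakened form of the conjecture is not decided here, namely statement (4) for the square lattice with $m=1$.

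\section{The spin model and its cells}
We first collect known relations between the spins, random walk loops and the Gaussian free field. Let $d_v$ be the degree of $v$ in $G$. Call an edge of $\delta\Lambda$ \emph{missing} if it is not in $E$, and set
\[
\lambda_v=d_v+(1-x)(d-d_v).
\]
Consider the walk on $G$ that jumps from $v$ to each neighbor with probability $1/\lambda_v$ and is otherwise killed. In electrical terms, edges have conductance $1$, and each missing edge at $v$ is a wire to the ground of conductance $1-x\ge1/2$. Let $\mathcal L$ be the loop soup of this walk with intensity $1/2$, and let $N_e$ be the number of times its loops traverse $e$. Assign each traversal to one of the $m$ copies of $e$, uniformly and independently.

\begin{lemma}\label{lem:parity}
The set of copies traversed an odd number of times has the law of the domain walls.
\end{lemma}
\begin{proof}
Give each copy a sign, and let $A_s$ be the signed adjacency matrix of $G_m$. By the determinantal formulas of \cite[Section 4]{CL}, which extend to parallel edges by subdivision, the expected product of the signs over the domain walls is proportional to
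\[
{\det}^{-1/2}\big(\mathrm{diag}(1+x^2(md_v-1))-xA_s\big).
\]
The matrix equals $xm\,(\mathrm{diag}(\lambda_v)-A_s/m)$. The same expectation for $\mathcal L$ is proportional to ${\det}^{-1/2}(\mathrm{diag}(\lambda_v)-A_s/m)$. Both equal one when all signs are positive, and these expectations determine the law.
\end{proof}

From now on we work with $\mathcal L$. Expanding the Gaussian integral for the last determinant shows that, for $n$ with even degree at every vertex,
\begin{equation}\label{eq:current}
\IP(N=n)\ \propto\ \int_{\mathbb R_+^V}\prod_{e\in E}\frac{J_e^{n_e}}{n_e!}\prod_{v\in V}e^{-\lambda_v\varphi_v^2/2}\,d\varphi,
\qquad J_{uv}=\varphi_u\varphi_v .
\end{equation}
Given $N$, the loops are recovered by pairing the traversals at each vertex uniformly and independently \cite{We}.

We also use Lupu's extension of $\mathcal L$ to a soup of \emph{cable loops}, which move continuously along the edges \cite{Lu1}. Let $\omega$ be the set of edges of $E$ entirely covered by cable loops. Given $N$ and $\varphi$, it contains the traversed edges, and contains each other edge independently with probability $1-e^{-J_e}$. Let $T=\{e:N_e>0\}$, and let $\omega^\circ$ be the set of edges traversed by loops of more than two steps. Thus
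\[
\omega^\circ\subset T\subset\omega .
\]
A \emph{plaquette} is a face of $\delta\Lambda$; paths of plaquettes always move across edges. A \emph{cell} is a maximal set of plaquettes connected across edges not in $\omega$.

\begin{lemma}[\cite{LW,BCL2}]\label{lem:cells}
Let $m=1$. Given $\omega$, the spin is $+1$ on the unbounded cell, and takes independent uniform values on the bounded cells.
\end{lemma}
\begin{proof}
In \eqref{eq:current}, an odd edge has total weight $\sinh J_e$, and an even edge of $\omega$ has total weight $\cosh J_e-e^{-J_e}=\sinh J_e$. So the odd edges form a uniform even subgraph of $\omega$.
\end{proof}

\section{Clusters of loops}
In this section we show that $\omega^\circ$ and $\omega$ have the same macroscopic components. On the square lattice with Dirichlet boundary conditions this is essentially contained in \cite{BCL1,Lu2,ALS1,ALS2}. We need it for both lattices and for our killing rates, so we give a proof following the method of \cite{Lu2}.

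Fix a sequence $\delta\to0$. Since we only prove convergence in probability, we pass to subsequences freely. By \cite{LT} for the square lattice and \cite[Theorem 1.1]{Pa} in general, we can couple the soups so that the macroscopic loops avoiding the vertices with $d_v<d$ converge almost surely, one to one and as curves, to a Brownian loop soup of intensity $1/2$ in $D$.

By a \emph{Brownian cluster} we mean the closure of a cluster of this soup. We use the following facts from \cite{SW,ALS2}. The Brownian clusters are pairwise disjoint compact subsets of $D$, and finitely many exceed any given diameter. The outer boundaries of the outermost ones form a $\CLE_4$, denoted by $\Gamma$. For every $r>0$, with positive probability all loops of $\Gamma$ have diameter less than $r$.

By \cite[Theorem 4.1]{BCL1}, the exterior of a Brownian cluster is approximated by the exteriors of finite subclusters. It is also shown there that intersections and self-intersections of Brownian paths persist under small uniform perturbations. This gives the following property of every Brownian cluster $C$.
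\begin{itemize}
\item[(A)] The approximations of any finitely many loops of $C$ eventually lie in one component of $\omega^\circ$. Its filling eventually contains any given compact subset of the interior of $C^\bullet$.
\end{itemize}

\begin{lemma}\label{lem:upper}
Along a subsequence, almost surely, every Hausdorff limit of filled components of $\omega$ is a point or is contained in a filled loop of $\Gamma$.
\end{lemma}
\begin{proof}
Let $\nu_\delta$ be the measure on excursions of the cable process from the ground to the ground, and fix disjoint closed arcs $I,J\subset\partial D$. On excursions that reach a compact subset of $D$, $\nu_\delta$ converges to a multiple $\nu$ of the Brownian excursion measure. This is a standard consequence of the invariance principle and the Beurling estimate (cf.\ \cite[Section 4]{ALS1}); the latter applies because the killing probability at boundary vertices is bounded below. The mass $\nu_\delta(I\to J)$ also converges. Indeed, the excursions from $I$ to $J$ that stay within distance $s$ of $\partial D$ have mass at most the conductance of that strip, which is $O(s)$.

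Add two independent Poisson processes of excursions with intensity $a\nu_\delta$, one from $I$ to $I$ and one from $J$ to $J$. Call them \emph{linked} if they meet each other or a common cluster of loops. By \cite[Section 2]{Lu2}, on any network this has probability $1-\exp(-2a\nu_\delta(I\to J))$. By \cite[Section 3]{Lu2} and conformal invariance, for a suitable $a>0$ the corresponding probability in the continuum is $1-\exp(-2a\nu(I\to J))$. Take this $a$, and couple the excursions so that they converge, independently of the loops.

A Brownian excursion that meets a filled loop of $\Gamma$ enters its interior. So, by (A), a link in the continuum implies a link on the lattice for small $\delta$. As the probabilities converge,
\begin{equation}\label{eq:link}
\IP(\text{linked on the lattice, not linked in the continuum})\to0.
\end{equation}
For balls $B_1,B_2$, let $\mathcal G$ be the continuum event that there is no link, and that each process contains an excursion separating $B_1$ from $B_2$ in $D$, stably under small perturbations. On $\mathcal G$, a filled component of $\omega$ meeting both balls produces a link on the lattice. By \eqref{eq:link} and independence,
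\[
\IP\big(\text{a filled component meets $B_1$ and $B_2$, and }\IP(\mathcal G\mid\Gamma)>0\big)\to0 .
\]
Along a subsequence, these events almost surely occur finitely often, for all $I,J,B_1,B_2$ in countable dense families.

It remains to take distinct $z_1,z_2\in\overline D$ not in the same filled loop, and to find arcs and balls $B_i\ni z_i$ with $\IP(\mathcal G\mid\Gamma)>0$. Choose $I$ to be a short arc around $z_1$ if $z_1\in\partial D$, and likewise for $J$. By Moore's theorem, collapsing each filled loop to a point turns $\overline D$ into a closed disk. Hence there are disjoint, connected, relatively open sets $U_1\supset I\cup\{z_1\}$ and $U_2\supset J\cup\{z_2\}$ such that no filled loop meets both. With positive probability, the two processes stay in $U_1$ and $U_2$, and each has an excursion that cuts off a small ball around the corresponding $z_i$.
\end{proof}

In particular, with probability tending to one no macroscopic loop visits the boundary. So all macroscopic loops are matched with Brownian loops.

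\begin{lemma}\label{lem:small}
Let $\mathcal S_{\eta,r}$ be the event that the union of the cable loops of diameter less than $\eta$ has a component of diameter at least $r$. Then
$\lim_{\eta\to0}\limsup_{\delta\to0}\IP(\mathcal S_{\eta,r})=0$.
\end{lemma}
\begin{proof}
Otherwise $\IP(\mathcal S_{\eta_\delta,r})\ge c>0$ along a sequence with $\eta_\delta\to0$. These events are independent of the loops of diameter at least $\eta_\delta$, which converge to the Brownian loop soup. They are therefore asymptotically independent of the event that all loops of $\Gamma$ have diameter less than $r/2$. That event has positive probability, contradicting Lemma \ref{lem:upper}.
\end{proof}

For edge sets $\xi\subset\zeta$, say that $\xi$ is \emph{$r$-faithful} in $\zeta$ if, for every component $K$ of $\zeta$,
\begin{itemize}
\item[(F1)] any two connected subgraphs of $K$ of diameter at least $r$ share a vertex or are joined by a path in $\xi$;
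\item[(F2)] $B(z,2r)\subset K^\bullet$ implies $B(z,r)\subset(\xi\cap K)^\bullet$.
\end{itemize}
This property is increasing in $\xi$. Suppose that it holds and $\delta\ll r$. By (F1), each $K$ of diameter at least $5r$ contains exactly one component of $\xi$ of diameter at least $r$, and this component comes within $2r$ of every point of $K$. By (F2), the fillings and outer boundaries are within $4r$. Hence the collections of components of $\xi$ and $\zeta$ are $5r$-close.

\begin{theorem}\label{thm:loops}
The components of $\omega$, and those of $T$, converge in probability to the Brownian clusters. For every $r>0$, with probability tending to one, $\omega^\circ$ is $r$-faithful in $T$.
\end{theorem}
\begin{proof}
For a Brownian cluster $C$, let $K_\delta(C)$ be the component of $\omega$ given by (A). We first show that all its limits lie in $C^\bullet$. From a countable family, choose a smooth Jordan domain $D'\supset C^\bullet$ so close to $C^\bullet$ that $C$ is outermost for the Brownian loops contained in $D'$. Then choose a neighborhood $W$ of $C^\bullet$ such that all Brownian loops meeting $\overline W$ lie in a compact subset of $D'$. Both choices are possible by disjointness and local finiteness. If $K_\delta(C)$ left $W$ for arbitrarily small $\delta$, the soup in $D'$ would have a component joining $C$ to $\partial W$. This contradicts Lemma \ref{lem:upper} for $D'$.

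Two disjoint clusters cannot each lie in the filling of the other. So distinct clusters eventually give distinct components.

By Lemma \ref{lem:small}, outside an event of arbitrarily small probability, every connected subgraph of $\omega$ of diameter at least $r$ contains a vertex of a loop of diameter at least $\eta$. These loops converge to finitely many Brownian loops. Hence every component of diameter at least $r$ is some $K_\delta(C)$, and stays within $2r$ of $C$. Together with (A), this proves the convergence for $\omega$, and shows that $\omega^\circ$ satisfies (F1) and (F2) in $\omega$. The statements about $T$ follow from $\omega^\circ\subset T\subset\omega$.
\end{proof}

A Brownian cluster that is not outermost lies in the interior of the filling of another. Therefore, whenever a collection of components converges to the Brownian clusters, the outer boundaries of its outermost members converge to $\Gamma$.

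\section{The collection of all boundary loops}
In this section and the next, $m=1$. For $z\in D$, let $\beta_1,\beta_2,\dots$ be the distinct boundary loops that wind around $z$, listed from the outside. Convergence of the whole collection to a nested $\CLE$ in the usual sense would imply convergence of this sequence.

\begin{theorem}[No nested limit]\label{thm:nested}
Let $\Lambda$ be either lattice, $z\in D$ and $\kappa\in(8/3,4]$. There is no sequence $\delta\to0$ along which, for every $k$, the loops $(\beta_1,\dots,\beta_k)$ converge in law, in the Hausdorff metric, to the first $k$ loops around $z$ of a nested $\CLE_\kappa$ in $D$.
\end{theorem}

The reason is that the cells near a typical point are much smaller than the scale at which one looks.

\begin{lemma}\label{lem:net}
For all $0<\eps<1<M$,
\[
\lim_{r\to0}\liminf_{\delta\to0}\IP\big(\text{all cells meeting $B(z,Mr)$ have diameter less than }\eps r\big)=1.
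\]
\end{lemma}
\begin{proof}
Fix a polygonal path that runs along all lines of a grid of mesh $\eps/10$ in $[-2M,2M]^2$. Call a loop a \emph{net} if it has a subpath at uniform distance less than $\eps/100$ from this path. If the Brownian soup contains the image of a net under $w\mapsto z+rw$, then the approximating lattice loop forces the event in the statement. By scale invariance, it suffices to show that nets have infinite mass under the Brownian loop measure of the plane.

Consider a bridge of large duration $t$, rooted at distance between $\sqrt t$ and $2\sqrt t$ from the origin. It hits the unit disk before time $t/4$ with probability at least $c/\log t$. It then follows the polygonal path in the next unit of time with probability at least $c$. The mass is therefore at least a constant times $\int^\infty t^{-2}\,t\,(\log t)^{-1}\,dt=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
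Suppose that there is such a sequence. When magnified around $z$, nested $\CLE_\kappa$ converges to its whole-plane version \cite{KW}. There the loops around the origin are disjoint, infinite in number, and locally finite in $\mathbb C\setminus\{0\}$. Using this and Lemma \ref{lem:net}, we can choose $M$, then $\eps$, then $r$, so that for small $\delta$ the following all hold with probability at least $0.9$. Write $A=\{w:r<|w-z|<Mr\}$.
\begin{itemize}
\item[(i)] At least three loops $\beta_i$ lie in $\{w:2r<|w-z|<Mr/2\}$.
\item[(ii)] Any two loops $\beta_i$ in $\overline A$ are at distance more than $2\eps r$.
\item[(iii)] All cells meeting $A$ have diameter less than $\eps r$.
\end{itemize}

By a circuit we mean a monochromatic cycle of plaquettes in $A$ that surrounds $z$. Let $C_1$ be the outermost circuit. Let $C_{i+1}$ be the outermost circuit inside $C_i$ that shares no cell with $C_i$. Each loop in (i) has a circuit within distance $O(\delta)$. So $C_1,C_2,C_3$ exist on (i)--(iii).

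Condition on an $\omega$ satisfying (iii). Reversing the spins of all cells strictly inside $C_i$ preserves the law, by Lemma \ref{lem:cells}. It leaves every $C_j$ in place and reverses the spin of $C_j$ exactly when $j>i$. We can also reverse all bounded cells. Hence, given that $C_1,C_2,C_3$ exist, their spins are independent and uniform. The pattern $(+,-,+)$ thus has probability at least $0.9/8>0.1$, and so it occurs together with (i)--(iii) with positive probability.

On this event, the spin cluster $K$ of $C_2$ lies between $C_1$ and $C_3$. It has two distinct boundary loops around $z$, an outer one $\beta$ and an inner one $\beta'$, both in $\overline A$. The circuit $C_2$ is the outermost circuit in $K$, so it lies within $O(\delta)$ of $\beta$. The innermost circuit $C'$ in $K$ lies within $O(\delta)$ of $\beta'$. By (ii) and (iii), $C'$ shares no cell with $C_2$. But $C'$ lies outside $C_3$, which contradicts the definition of $C_3$.
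\end{proof}

The same proof applies if one keeps only the boundary loops of the minus clusters or, using the pattern $(-,+,-)$, only those of the plus clusters.

\section{The outermost boundary loops}
One might hope that the conjecture holds for the outermost loops, where the cells are not small. The obstruction in this case is that a single random sign could be read off at two distant places.

\begin{theorem}[No outermost limit]\label{thm:outer}
Let $\Lambda$ be either lattice. There is no sequence $\delta\to0$ along which the outer boundaries of the outermost minus clusters converge in law to $\CLE_4$ in $D$.
\end{theorem}
\begin{proof}
Suppose that there is. Pass to a joint limit $(\Gamma,\Gamma')$ of the outermost boundaries of $\omega$ and of the minus clusters. A minus cluster consists of bounded cells, so it lies in a filled component of $\omega$. Thus every loop of $\Gamma'$ lies in a filled loop of $\Gamma$. The area enclosed by the loop around a given point has the same law for both ensembles, so $\Gamma'=\Gamma$.

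After scaling and translating, assume that $D\supset[-10,10]^2$. Let $r=1/10$ and $z_\pm=\pm6i$. Since $\Gamma'=\Gamma$, the following holds with probability tending to one.
\begin{itemize}
\item[(H)] If the filling $F$ of an outermost component of $\omega$ contains both balls $B(z_\pm,r)$, then there is a minus cluster whose filling contains both balls $B(z_\pm,r/2)$ and every minus cluster in $F$ of diameter at least $r$.
\end{itemize}
Let $\bar\sigma$ be obtained by reversing the spins of all bounded cells. The pairs $(\omega,\sigma)$ and $(\omega,\bar\sigma)$ have the same law, so (H) also holds for $\bar\sigma$ with probability tending to one. Call a minus cluster of $\sigma$ or of $\bar\sigma$ an \emph{island}. Distinct islands are disjoint. The two islands given by (H) have overlapping fillings, so one surrounds the other. The outer one, $K$, has a filling that contains every island in $F$ of diameter at least $r$.

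Next we prescribe the large loops. By Lemma \ref{lem:small}, fix $\eta$ such that $\IP(\mathcal S_{\eta,r})\le1/2$ for small $\delta$. Let $\mathcal E$ be the event that $\mathcal S_{\eta,r}$ fails and that exactly three loops $\ell_+,\ell_0,\ell_-$ have diameter at least $\eta$, where
\begin{itemize}
\item $\ell_\pm$ lies in $\{\pm\Im w>1\}$ and surrounds $B(z_\pm,r)$;
\item $\ell_0$ lies in $\{|\Im w|<3\}$ and intersects both $\ell_+$ and $\ell_-$.
\end{itemize}
Large and small loops are independent, and the large ones converge. So $\liminf\IP(\mathcal E)>0$. On $\mathcal E$, exactly one component of $\omega$ has diameter at least $r$. Its filling $F$ contains all islands of diameter at least $r$.

We claim that on $\mathcal E$ no bounded cell meets both $\{\Im w>5\}$ and $\{\Im w<-5\}$. Since the small loops form small components, there is a bi-infinite path of plaquettes within distance $2r$ of the real axis that crosses no edge entirely covered by small loops. Follow it from each end until it first reaches an edge visited by $\ell_0$. The two pieces so obtained belong to the unbounded cell. Together with $\ell_0$, they form a barrier that no bounded cell can cross. This proves the claim.

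Fix paths of plaquettes $P_\pm$ that run along the imaginary axis from $\pm i\infty$ to $z_\pm$. Let $X_\pm$ be the spin of the first plaquette on $P_\pm$ that lies in an island reaching distance $r$ from it, if there is one. Suppose that $\mathcal E$ occurs and (H) holds for $\sigma$ and $\bar\sigma$. Both paths enter the filling of $K$, and do so through $K$, before they meet any other island of diameter at least $r$. Therefore
\begin{equation}\label{eq:agree}
\IP(X_+\text{ and }X_-\text{ are defined and equal}\mid\mathcal E)\to1 .
\end{equation}

On the other hand, given $\omega$, the variable $X_\pm$ depends only on the spins of the bounded cells that meet $\{\pm\Im w>5\}$. The event $\mathcal E$ is not determined by $\omega$, so let $\mathcal E'\supset\mathcal E$ be the event that $\omega$ has the two properties we have used: it has a unique component of diameter at least $r$, whose filling contains $B(z_\pm,r)$, and no bounded cell meets both half-planes. The proof of \eqref{eq:agree} applies equally to $\mathcal E'$. On $\mathcal E'$, reversing the bounded cells that meet $\{\Im w>5\}$ preserves the conditional law given $\omega$, reverses $X_+$ and preserves $X_-$. So the probability in \eqref{eq:agree}, conditioned on $\mathcal E'$, is at most $1/2$. This is a contradiction.
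\end{proof}

\section{Conformally invariant domain walls}
We now turn to parallel edges.

\begin{theorem}[Scaling limit]\label{thm:main}
Let $\Lambda$ be either lattice. There is $m_0$ such that, for every $m\ge m_0$ and every smooth Jordan domain $D$, the components of the domain walls on $G_m$ converge in law, as $\delta\to0$, to the Brownian clusters in $D$. In particular, the outer boundaries of the outermost components converge to $\CLE_4$.
\end{theorem}

Throughout this section, constants do not depend on $m$, $D$ or $\delta$.

\subsection{Finite energy next to a light edge}
Define the \emph{type} $t_e$ of an edge to be $N_e$ if $N_e\le2$. Otherwise, let $t_e$ be $3$ or $4$ according as $N_e$ is odd or even. By \eqref{eq:current}, for types with the right parity at each vertex,
\[
\IP(t)\ \propto\ \int_{\mathbb R_+^V}\prod_{e}w_{t_e}(J_e)\prod_ve^{-\lambda_v\varphi_v^2/2}\,d\varphi,
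\]
where
\[
w_0=1,\quad w_1=J,\quad w_2=\tfrac12J^2,\quad w_3=\sinh J-J,\quad w_4=\cosh J-1-\tfrac12J^2 .
\]
Edges of types $3$ and $4$ are \emph{heavy}. All other edges of $\delta\Lambda$, including the missing ones, are \emph{light}. To \emph{lighten} a heavy edge is to lower its type by two. This changes neither $T$ nor the parities.

\begin{lemma}\label{lem:energy}
For every $R$ there is $c>0$ with the following property. If a heavy edge $f$ is within distance $R\delta$ of a light edge, and $t'$ is obtained from $t$ by lightening $f$, then $\IP(t')\ge c\,\IP(t)$.
\end{lemma}

The heavy edges push the field upwards, and there may be arbitrarily many of them. The lemma says that in two dimensions a single light edge suffices to hold the field down locally. Pinning against entropic repulsion was studied for a hard wall in \cite{DMRR}.

\begin{proof}
Let $\IP_t$ be the law of $\varphi$ with density proportional to the integrand above. Then $\IP(t')/\IP(t)=\E_t[(w_{t'_f}/w_{t_f})(J_f)]$. The ratios $w_1/w_3$ and $w_2/w_4$ are positive and decreasing. So it suffices to bound $\E_t[\varphi_v]$ at the endpoints of $f$.

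We may choose the light edge $g$ to have an endpoint $o\in V$, at distance at most $C\delta$ from $f$. Let $E'=E\setminus\{g\}$, and let $Q$ be $\mathrm{diag}(\lambda_v)$ minus the adjacency matrix of $E'$. This is the Laplacian of a network in which every lattice edge at $v\in V$ that is not in $E'$ is a wire to the ground, of conductance at least $1/2$. There is such a wire at $o$. Write $L_v=\log(2+|v-o|/\delta)$. A unit flow from $v$ to $o$ in $\delta\Lambda$ gives a unit flow from $v$ to the ground, and hence
\begin{equation}\label{eq:variance}
(Q^{-1})_{vv}\le CL_v .
\end{equation}

Let $\mathfrak a\ge0$ be the potential kernel of $\delta\Lambda$ at $o$. It is harmonic off $o$, has bounded increments along edges, and grows logarithmically. Put $\psi=A(a_0+\mathfrak a)$, with constants $A$ and $a_0$ to be chosen. At a vertex without a wire, $Q\psi=0$. At a vertex with a wire, $Q\psi\ge A(a_0/2-C)$. Fix $a_0$ so that $Q\psi\ge0$ everywhere. Note that $\psi_v\ge cAL_v$.

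Consider the probability measure on $\mathbb R_+^V$ given by
\[
d\mu\ \propto\ e^{\langle Q\psi,\varphi\rangle}\,J_g^2\prod_{e\in E'}w_4(J_e)\prod_ve^{-\lambda_v\varphi_v^2/2}\,d\varphi,
\]
where $J_g=1$ if $g$ is missing. Since $w_4$ has nonnegative Taylor coefficients, $s\mapsto\log w_4(e^s)$ is convex. So the density is log-supermodular, and $\mu$ satisfies the FKG inequality.

The ratios $w_k/w_4$ are nonincreasing. This is clear for $k\ne3$. For $k=3$ the ratio is $w_4'/w_4$, and $w_4$ is log-concave because it is an iterated integral of $\sinh$. Also, $w_k/J^2$ is nonincreasing for $k\le2$. Hence $d\IP_t/d\mu$ is nonincreasing, and $\E_t[\varphi_v]\le\mu[\varphi_v]$.

Let $\mathbf E$ denote expectation for the Gaussian vector with mean $\psi$ and covariance $Q^{-1}$. Then
\[
\mu[\varphi_v]=\frac{\mathbf E[\varphi_vJ_g^2W]}{\mathbf E[J_g^2W]},
\qquad W=\mathbf 1_{\{\varphi\ge0\}}\prod_{e\in E'}2e^{-J_e}w_4(J_e).
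\]
One has $1-Ce^{-J/2}\le2e^{-J}w_4(J)\le1$. By \eqref{eq:variance}, the inequality $\varphi\ge\psi/2$ fails somewhere with probability at most $\sum_u\exp(-cA^2L_u)$. When it holds everywhere, $W\ge1-C\sum_u\exp(-cA^2L_u^2)$. Fix $A$ so large that the first bound is at most $1/2$ and the second at least $1/2$. The denominator is then bounded below. For $v$ near $o$, the numerator is at most a moment of Gaussian variables with bounded means and variances.
\end{proof}

\subsection{Two ways of deleting edges}
Call $e$ \emph{eligible} if $N_e=2$ and all edges sharing a vertex with $e$ are light. Give the edges Bernoulli marks $a_e$ and $b_e$ with parameters $p$ and $\eps$, independent of each other and of $N$. Let $\xi_{p,\eps}$ be obtained from $T$ by deleting the eligible edges with $a_e=1$ and the even edges with $b_e=1$.

Let $\xi^{\rm odd}$ be the set of edges of $G$ having at least one copy that is traversed an odd number of times. By Lemma \ref{lem:parity}, its components are those of the domain walls, up to distance $O(\delta)$.

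\begin{lemma}\label{lem:domination}
There is a constant $p_0\in(0,1/2]$ such that, conditionally on $N$, the set $\xi^{\rm odd}$ stochastically dominates $\xi_{0,1/m}$, and $\xi_{p_0,0}$ stochastically dominates $\omega^\circ$.
\end{lemma}
\begin{proof}
Given $N$, edges belong to $\xi^{\rm odd}$ independently, and odd edges always do. Suppose that $N_e$ is even and positive. For all copies to be even, the last traversal must use the only copy that is odd at that moment. This has probability at most $1/m$, which proves the first statement.

For a vertex $v$, let $Y_v$ be the event that the two traversals of each eligible edge at $v$ are paired with each other at $v$. Given $N$, these events are independent. An endpoint of an eligible edge sees at most eight traversals, so $\IP(Y_v\mid N)\ge1/105$. For small $p_0$, the set of endpoints of edges with $a_e=1$ is dominated by a Bernoulli set of density $1/105$, because it has finite range of dependence and small density \cite{LSS}. We can thus arrange that $Y_v$ holds at both ends of every marked edge. Each marked eligible edge is then used only by a loop of two steps, and is not in $\omega^\circ$.
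\end{proof}

Fix $r>0$, and let
\[
F(p,\eps)=\IP(\xi_{p,\eps}\text{ is not $r$-faithful in }T).
\]

\begin{lemma}\label{lem:AG}
There are constants $C_0<\infty$ and $\eps_0>0$, not depending on $r$, such that
\[
\partial_\eps F\le C_0\,\partial_pF+o(1)\qquad\text{as }\delta\to0,
\]
uniformly for $p\in[p_0/2,p_0]$ and $\eps\in(0,\eps_0]$.
\end{lemma}
\begin{proof}
We work on the finite space of types and marks, and write $\xi=\xi_{p,\eps}$. Let $\Piv_e$ be the event that $e\in T$, that $\xi\cup\{e\}$ is $r$-faithful in $T$, and that $\xi\setminus\{e\}$ is not. It does not depend on the marks of $e$. Russo's formula gives
\[
\partial_\eps F\le\sum_e\IP(\Piv_e,\ N_e\text{ even}),\qquad
\partial_pF=(1-\eps)\sum_e\IP(\Piv_e,\ e\text{ eligible}).
\]

\emph{A path from a pivotal edge.} Suppose that $\Piv_e$ occurs and $N_e$ is even. Let $K$ be the component of $T$ containing $e$, and let $L=\lfloor r/(4\delta)\rfloor$. We claim that there is a self-avoiding path of plaquettes with $L$ steps that starts next to $e$ and crosses no edge of $(\xi\cup\{e\})\cap K$.

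If (F2) fails without $e$, then $e$ borders the unbounded face of $(\xi\cup\{e\})\cap K$, and the claim is clear. Otherwise (F1) fails without $e$, for two subgraphs $\pi_1$ and $\pi_2$. Let $S$ consist of the vertices of $\pi_1$ and those joined to it by $\xi\setminus\{e\}$. Consider the lattice edges between $S$ and the component of its complement that contains $\pi_2$. They are dual to a simple cycle separating $\pi_1$ from $\pi_2$. This cycle has more than $L$ steps, crosses $e$, and crosses no other edge of $\xi$. This proves the claim.

Choose such a path by a fixed rule, and stop it at the first plaquette with a light side. Let $f_1,\dots,f_k$ be the edges crossed, with $k=L$ if it is not stopped earlier. The plaquettes before the last one have only heavy sides, so these sides belong to $K$. Thus each $f_i$ is a heavy edge of $K\setminus\xi$, which means that it has type $4$ and $b_{f_i}=1$. In particular, the case $k=L$ has probability at most $2(6\eps)^L$.

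\emph{The modification.} Suppose that $k<L$. Let $H$ consist of $e,f_1,\dots,f_k$ and the edges of $E$ sharing a vertex with one of them. Make the following changes.
\begin{enumerate}
\item Lighten all heavy edges of $H$, working back along the path from its last plaquette.
\item Set $a_{f_i}=1$ and $b_{f_i}=0$ for $1\le i\le k$.
\item Set $a_h=0$ for every $h\in\xi$ that shares a vertex with an edge of $H$.
\end{enumerate}
The set $T$ and the parities are unchanged, and $e,f_1,\dots,f_k$ are now eligible. Each $f_i$ remains deleted, now because of its mark $a_{f_i}$. The other deleted edges remain deleted, since lightening preserves eligibility. By step (3), no new edge is deleted. So the new configuration belongs to $\{\Piv_e,\ e\text{ eligible}\}$.

Step (1) lightens at most $C(k+1)$ edges, each within bounded lattice distance of an edge that is already light. By Lemma \ref{lem:energy}, it multiplies the probability by at least $c^{k+1}$. Step (2) multiplies it by at least $(p(1-\eps)/\eps)^k$. Step (3) does not decrease it, as $p\le1/2$. For given $e$ and $k$, a configuration has at most $C^{k+1}$ preimages, since it suffices to specify the path and the old types and marks near it. Therefore
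\[
\IP(\Piv_e,\ N_e\text{ even})\le\sum_{k\ge0}C^{k+1}\eps^k\ \IP(\Piv_e,\ e\text{ eligible})+2(6\eps)^L .
\]
Take $\eps_0$ small, and sum over the $O(\delta^{-2})$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m_0$ with $1/m_0\le\eps_0$ and $C_0/m_0\le p_0/2$, and let $m\ge m_0$. The function $F$ is nondecreasing in $p$. Integrating Lemma \ref{lem:AG} along the segment $(p_0/2+C_0s,\ 1/m-s)$, $0\le s\le1/m$, gives
\[
F(0,1/m)\le F(p_0/2,1/m)\le F(p_0,0)+o(1).
\]
By Lemma \ref{lem:domination}, it follows that
\[
\IP(\xi^{\rm odd}\text{ is not $r$-faithful in }T)\le\IP(\omega^\circ\text{ is not $r$-faithful in }T)+o(1).
\]
The right-hand side tends to zero by Theorem \ref{thm:loops}. So for every $r>0$, with probability tending to one, the components of $\xi^{\rm odd}$ and of $T$ are $5r$-close. The latter converge to the Brownian clusters, again by Theorem \ref{thm:loops}. The statement about $\CLE_4$ follows from the observation after that theorem.
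\end{proof}

We end with two questions. The constant $m_0$ produced by the proof is large, and Theorem \ref{thm:outer} shows that it cannot equal one on the hexagonal lattice. Where the occupation field is high, the spins are nearly independent. Independent uniform spins on the faces form a critical percolation model for the hexagonal lattice with $m=1$, and a subcritical one in all the other cases considered here. This suggests, although we have not proved it, that Theorem \ref{thm:main} holds for every $m\ge1$ on the square lattice and every $m\ge2$ on the hexagonal lattice. It also remains open whether the domain walls on the hexagonal lattice itself have a scaling limit.

\end{document}
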